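\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheoremstyle{colon}{\bigskipamount}{\bigskipamount}{}{}{\bfseries}{:}{ }{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\proofname}{\normalfont\bfseries Proof}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Aut}{\operatorname{Aut}}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\begin{center}
{\LARGE\bf Algebraic hyperbolicity and finiteness\\[1mm]
of automorphisms: an elementary proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

{\small \hspace{0.05\linewidth}
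\begin{minipage}[t]{0.85\linewidth}
{\bf Abstract.}
On an algebraically hyperbolic projective manifold, curves of genus $g$
have degree at most $A(g-1)$, with $A$ a fixed constant. Bogomolov,
Kamenova and Verbitsky showed that such a manifold has only finitely many
automorphisms. We give a short proof of their theorem which uses only
basic projective geometry, the binomial formula and linear algebra.
\end{minipage}}

\section{Introduction}

Algebraic hyperbolicity goes back to Demailly \cite{Demailly}, who proved
that it holds for all Kobayashi hyperbolic projective manifolds and
conjectured the converse. A compact Kobayashi hyperbolic manifold has
finitely many automorphisms \cite{Kobayashi}, so the conjecture predicts
the same for algebraically hyperbolic manifolds. This was confirmed in
\cite{KV} in the hyperk\"ahler case, and in \cite{BKV} in general.

\begin{theorem}
(Bogomolov, Kamenova, Verbitsky)
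If a complex projective manifold $M$ is algebraically hyperbolic,
then $\Aut(M)$ is a finite group.
\end{theorem}

The proof in \cite{BKV} uses the Hodge--Riemann relations, the Picard and
Albanese varieties, and an induction on dimension through isotrivial
fibrations. Javanpeykar and Kamenova \cite{JK} found a second proof, valid
also for singular varieties, by showing that the schemes of morphisms to
$M$ are of finite type. Both proofs deal separately with the identity
component of $\Aut(M)$, by means of Chevalley's structure theorem and
isogenies of abelian varieties. There are extensions to birational maps,
based on quasi-minimal models and Amerik's theorem in \cite{JX}, and on
the Koll\'ar--Matsusaka theorem in \cite{EJR}.

\bigskip

The proof given here needs none of these tools. It uses no Hilbert scheme
or cycle space, and it puts no Lie group or algebraic group structure
on $\Aut(M)$. The plan is as follows. A linear projection shows that all
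morphisms from a fixed projective manifold to $M$ are given by forms of
one and the same degree. So if $\Aut(M)$ is infinite, the identity deforms
in a non-constant family of rational self-maps $\phi_b$, where $b$ runs
over a curve $B$. We iterate this family and look at the morphisms
$h_k\colon B\to M$, $h_k(b)=\phi_b^k(x)$, for a general point $x$. They
too are given by forms of one degree, and their Taylor coefficients are
polynomials in $k$. By linear algebra, the forms themselves can be chosen
polynomial in $k$. Then $k\mapsto h_k(b)$ traces out a rational curve
in $M$, which is impossible.

\bigskip

Several of the ideas are borrowed. The projection argument is the
classical device of taking cones over a subvariety (see
\cite{Mumford-quadrics}); a bound close to ours is obtained in \cite{EJR}
from the numerical criterion for bigness. The maps $h_k$ are modelled on
multiplication by $k$ on an abelian variety, as used in \cite{Demailly}
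and \cite{BKV}. The binomial interpolation of iterates is a power series
version of Poonen's $p$-adic argument \cite{Poonen}, and $p$-adic
interpolation was applied to degrees of iterates by Cantat and Xie
\cite{CX}. That infinitely many pointed maps of bounded degree from a
curve force a rational curve is Mori's bend-and-break principle
\cite{Mori}. We do not need it, because here the rational curve can be
written down.

\section{Algebraic hyperbolicity and degrees of maps}

Manifolds are connected and curves are irreducible. We fix a complex
projective manifold $M\subset\PP^N$ and write $z_0,\dots,z_N$ for the
homogeneous coordinates.

\subsection{Maps from curves}

\begin{definition}
The manifold $M$ is {\it algebraically hyperbolic} if, for some $A>0$,
the inequality $\deg\Gamma\leq A(g(\Gamma)-1)$ holds for all curves
$\Gamma\subset M$, where $g$ denotes the geometric genus.
\end{definition}

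A different choice of polarization affects only the value of $A$.
Since degrees are positive, such a manifold contains no rational curve.

\begin{remark}\label{curves}
If $M$ is algebraically hyperbolic, every morphism $h\colon C\to M$ from
a smooth projective curve satisfies $\deg h^*\OO(1)\leq A\,g(C)$. This is
clear for constant $h$. Otherwise $h$ has some degree $e$ over its image
$\Gamma$, and the Riemann--Hurwitz formula gives
\[
\deg h^*\OO(1)=e\deg\Gamma\leq Ae(g(\Gamma)-1)\leq A(g(C)-1).
\]
\end{remark}

\subsection{Maps from projective manifolds}

\begin{definition}
Let $Y$ be an embedded projective manifold. A non-zero tuple
$s=(s_0,\dots,s_N)$ of sections of $\OO_Y(d)$ {\it represents} a morphism
$f\colon Y\to M$ if $f=(s_0:\dots:s_N)$ on a dense open set. The equality
then holds at every point where some $s_j$ is non-zero.
\end{definition}

\begin{lemma}\label{forms}
Let $M$ be algebraically hyperbolic, and let $Y$ be an embedded projective
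manifold of dimension $n\geq1$. Then there is an integer $d$ such that
every morphism $f\colon Y\to M$ is represented by a tuple of sections
of $\OO_Y(d)$.
\end{lemma}

\begin{proof}
By Bertini's theorem, $n-1$ general hyperplanes cut out a smooth curve
$C\subset Y$. Fix an integer $d>A\,g(C)$. Given $f$, number the coordinates
so that $z_0$ does not vanish identically on $f(Y)$, and let
$D=\sum m_iZ_i$ be the divisor of $f^*z_0$, with the $Z_i$ prime.
By Remark \ref{curves},
\[
\sum m_i\deg Z_i=D\cdot C=\deg (f|_C)^*\OO(1)\leq d.
\]
A general linear projection $\pi\colon Y\to\PP^n$ is finite and surjective,
and $\pi(Z_i)$ is a hypersurface $\{P_i=0\}$ of degree at most $\deg Z_i$.
Multiply $\prod P_i^{m_i}$ by a power of a linear form to make its degree
equal to $d$, and pull it back by $\pi$. The result is a non-zero section
$s_0$ of $\OO_Y(d)$ with $\operatorname{div}s_0\geq D$. The rational
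sections $s_j=s_0\cdot f^*(z_j/z_0)$ have no poles, so they are regular,
and they represent $f$.
\end{proof}

\section{Main Results}

From now on $M$ is algebraically hyperbolic. We first show that its
identity map cannot be deformed, even among rational maps.

\begin{proposition}\label{rigid}
Let $B$ be a smooth projective curve, $U\subset B\times M$ a Zariski open
neighbourhood of a point $(o,x)$, and $\phi\colon U\to M$ a morphism.
Suppose that $\phi(o,y)=y$ whenever $(o,y)\in U$. Then $\phi(b,x)=x$
whenever $(b,x)\in U$.
\end{proposition}

\begin{proof}
The map $\Phi(b,y)=(b,\phi(b,y))$ fixes $(o,x)$, so each of its iterates
is regular near this point. For $k\geq0$ write
$\Phi^k(b,x)=(b,h_k(b))$. As $B$ is a smooth curve, the rational map $h_k$
extends to a morphism $h_k\colon B\to M$. We have $h_0(b)=x$ and
$h_1(b)=\phi(b,x)$, so we must prove that $h_1=h_0$.

\medskip

{\it Step 1. The Taylor coefficients of $h_k$ at $o$ are polynomials
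in $k$.}
Let $t$ be a local parameter of $B$ at $o$, and $R$ the local ring of
$B\times M$ at $(o,x)$. Consider the linear operator $\Delta=\Phi^*-1$
on $R$. Since $\Phi$ is the identity on $\{t=0\}$, we have
$\Delta R\subset tR$. Since $\Phi^*t=t$, the operator $\Delta$ commutes
with multiplication by $t$. Hence $\Delta^rR\subset t^rR$ for all $r$.

We may assume that $z_0(x)\neq0$, and regard $u_j=z_j/z_0$ as an element
of $R$. Let $a_{jr}\in t^r\C[[t]]$ be the Taylor series of the restriction
of $\Delta^ru_j$ to $B\times\{x\}$. For an indeterminate $\lambda$, put
\[
H_j(\lambda)=\sum_{r\geq0}\binom{\lambda}{r}a_{jr}.
\]
Each power of $t$ occurs in only finitely many terms, so its coefficient
in $H_j(\lambda)$ is a polynomial in $\lambda$. By the binomial formula
for $(\Phi^*)^k=(1+\Delta)^k$, the Taylor series of $u_j\circ h_k$ is
$H_j(k)$, for every integer $k\geq0$.

\medskip

{\it Step 2. The maps $h_k$ are represented by tuples polynomial in $k$.}
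Embed $B$ in a projective space, take $d$ from Lemma \ref{forms} for $Y=B$,
and let $V=H^0(B,\OO_B(d))$. Trivializing $\OO_B(d)$ near $o$, we view $V$
as a subspace of $\C[[t]]$. Consider the linear equations
\begin{equation}\label{system}
s_j=H_j(\lambda)\,s_0,\qquad j=1,\dots,N,
\end{equation}
in the unknown $s\in V^{N+1}\cong\C^\ell$. Comparing coefficients of the
powers of $t$, we write them as $T(\lambda)s=0$, where the matrix
$T(\lambda)$ has $\ell$ columns, infinitely many rows, and entries
in $\C[\lambda]$.

When $\lambda$ is an integer $k\geq0$, the non-zero solutions of
\eqref{system} are exactly the tuples representing $h_k$, and such tuples
exist by the choice of $d$. Thus every $\ell\times\ell$ minor of
$T(\lambda)$ vanishes at all these integers, and hence identically.
It follows that $T(\lambda)s=0$ has a non-zero solution $s(\lambda)$ over
the field $\C(\lambda)$. Rescale it so that its $\ell$ coordinates are
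polynomials with no common root. Then, for every integer $k\geq0$, the
tuple $s(k)$ is non-zero and represents $h_k$. By \eqref{system}, the
section $s_0(k)$ is non-zero.

\medskip

{\it Step 3. The points $h_k(b)$ are interpolated by a map from $\PP^1$.}
Let $b\in B$ lie outside the finitely many zeros of the sections $s_0(0)$
and $s_0(1)$. Evaluating the $s_j(\lambda)$ in the fibre of $\OO_B(d)$
at $b$, we get polynomials $p_j\in\C[\lambda]$ with $p_0(0)p_0(1)\neq0$.
They define a morphism $\gamma=(p_0:\dots:p_N)\colon\PP^1\to\PP^N$, and
$\gamma(k)=h_k(b)\in M$ for every integer $k\geq0$ with $p_0(k)\neq0$.
The Zariski closed set $\gamma^{-1}(M)$ is therefore infinite, so it is
all of $\PP^1$. Since $M$ contains no rational curve, $\gamma$ is constant,
and
\[
h_1(b)=\gamma(1)=\gamma(0)=h_0(b).
\]
This holds for all but finitely many $b$, so $h_1=h_0$.
\end{proof}

To deduce the theorem, we use the standard fact that any two distinct
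points of an irreducible projective variety lie on an irreducible curve
in it \cite[\S6]{Mumford-AV}.

\begin{theorem}
If a complex projective manifold $M$ is algebraically hyperbolic,
then $\Aut(M)$ is a finite group.
\end{theorem}

\begin{proof}
We may assume that $\dim M\geq1$. Take $d$ from Lemma \ref{forms} for
$Y=M$. In the projective space of non-zero tuples
$s\in H^0(M,\OO_M(d))^{N+1}$ modulo scalars, let $W$ be the Zariski closed
subset where $F(s_0,\dots,s_N)=0$ for all forms $F$ vanishing on $M$.
Every automorphism of $M$ is represented by a point of $W$.

Suppose that $\Aut(M)$ is infinite. As $W$ has finitely many irreducible
components, two automorphisms $f\neq f'$ are represented by points of the
same component. Join these points by an irreducible curve in $W$, let
$\nu\colon B\to W$ be its normalization, and choose $o,o'\in B$ over the
two points. The formula
\[
\psi(b,y)=(s_0(y):\dots:s_N(y)),\qquad\text{where } [s]=\nu(b),
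\]
defines a morphism $\psi\colon U\to M$ on the open set
$U\subset B\times M$ where some $s_j(y)$ is non-zero. On this set,
$\psi(o,y)=f(y)$ and $\psi(o',y)=f'(y)$. A general point $x\in M$ satisfies
$(o,x)\in U$, $(o',x)\in U$ and $f(x)\neq f'(x)$. But Proposition
\ref{rigid}, applied to $\phi=f^{-1}\circ\psi$, gives
$f^{-1}(f'(x))=\phi(o',x)=x$. This is a contradiction.
\end{proof}

In summary, one degree bound is used twice. For maps $M\to M$ it turns
infinitely many automorphisms into a deformation of the identity, and for
maps $B\to M$ it turns the iterates of this deformation into a rational
curve.

\end{document}
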